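\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\matr}[1]{\mathbf{#1}}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\PL}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\defeq}{\triangleq}
\newcommand{\iX}{\mathsf{X}}
\newcommand{\iY}{\mathsf{Y}}
\newcommand{\spn}[1]{\langle #1\rangle}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\title{On the Existence and Uniqueness of\\ Universally Decodable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Universally decodable matrices spread a message of $N\ge2$ symbols from $\F$ over $L$ parallel channels, and they exist exactly when $L\le q+1$. We study the extremal case $L=q+1$ without assuming that the encoder is linear or that the alphabet size $q$ is a prime power. Our main result is that, for even $q$ and $N\ge4$, such a code exists if and only if $q$ is a power of two. Up to relabeling, the code is unique when $N\ge5$; when $N=4$ and $q=2^h$ there are exactly $\varphi(h)$ codes, all of them linear. For odd $q$ and $N\ge3$ we prove uniqueness within a class that contains all linear codes. One consequence is that a $(0,q)$-sequence in an even base $q$ exists only if $q$ is a power of two.
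\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $L$, $N$, and $q\ge2$ be positive integers, and write $[M]\defeq\{0,\ldots,M-1\}$. In the model of slow fading due to Tavildar and Viswanath~\cite{TV}, one of $q^N$ messages is encoded into $L$ words of length $N$ over an alphabet of size $q$, one word per channel. Each channel delivers a prefix of its word and erases the rest. We call the encoding an $(L,N,q)$-universally decodable code (UDC) if the message can be recovered whenever at least $N$ symbols arrive in total. When the alphabet is a field and the encoder is linear, its $L$ matrices are known as universally decodable matrices (UDMs). A UDC is the same thing as a $(0,N,L)$-net in base $q$ whose coordinates are truncated to $N$ digits~\cite{N87,N92}. It is also a maximum distance separable (MDS) code in the Rosenbloom--Tsfasman metric~\cite{RT,DS}.

Ganesan and Vontobel~\cite{GV} proved that, for $N\ge2$ and a prime power $q$, UDMs exist if and only if $L\le q+1$. Their construction uses Pascal matrices, as do the sequences of Faure~\cite{Faure} and Niederreiter~\cite{N87}, and the bound $L\le q+1$ holds for nonlinear codes as well~\cite{N87}. Two questions remain about the codes that meet this bound. Must $q$ be a prime power? And is there any construction other than the Pascal one? The second question is raised at the end of~\cite{GV}.

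For $N=2$ the first question is the prime power conjecture for projective planes. For larger $N$, the only obstructions that we know of are inherited from $N\le3$: there must be a plane of order $q$, and an even $q>2$ must be divisible by $4$ (see the remark after Lemma~\ref{lem:nucleus}). Neither excludes $q=12,20,24,28,\ldots$. The earlier work that we know of on the second question concerns linear codes. Vontobel and Ganesan~\cite{VG} showed that the Pascal construction is, in a certain sense, the unique extension of Reed--Solomon codes to UDMs. Hofer and Suzuki~\cite{HS}, building on Hofer and Larcher~\cite{HL}, classified all $(3,N,2)$-UDMs.

In this paper we answer both questions for every even $q$ and every $N\ge4$, with no algebraic assumption on the code. A $(q+1,N,q)$-UDC exists if and only if $q$ is a power of two (Th.~\ref{th:existence}). It is then a relabeling of the Pascal code, apart from an explicit list of exceptions with $N=4$ (Th.~\ref{th:class}). For odd $q$ and $N\ge3$ we obtain uniqueness provided that a single two-dimensional subcode is a Desarguesian plane. In particular, $(q+1,N,q)$-UDMs with $N\ge4$ are now classified over every finite field.

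Sec.~\ref{sec:udc} defines UDCs and proves the existence theorem. Sec.~\ref{sec:class} gives the classification, and Sec.~\ref{sec:concl} says what is left open. Two lemmas used in the classification are proved in Secs.~\ref{app:linear} and~\ref{app:local}, and Sec.~\ref{app:geometry} states the classical results that we quote.

\section{Universally Decodable Codes}
\label{sec:udc}

A \emph{type} is a vector $v=(v_0,\ldots,v_{L-1})$ of non-negative integers. We put $|v|\defeq\sum_\ell v_\ell$ and let $e_\ell$ be the $\ell$-th unit vector. When $q$ is a prime power, $\PL\defeq\F\cup\{\infty\}$ is the projective line, $\spn{\cdot}$ denotes linear span, and $\matr{J}_N$ is the $N\times N$ matrix with ones on the anti-diagonal and zeros elsewhere.

\begin{Definition}
\label{def:udc}
Let $\cC$ be a set of $q^N$ messages, each of which is assigned one word of length $N$ over a $q$-ary alphabet for every channel $\ell\in[L]$. For $x,y\in\cC$, let $d(x,y)$ be the type whose $\ell$-th entry is the length of the longest common prefix of the $\ell$-th words of $x$ and $y$. We call $\cC$ an \emph{$(L,N,q)$-UDC} if $|d(x,y)|\le N-1$ whenever $x\ne y$. A \emph{full code} is a UDC with $L=q+1$.
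\end{Definition}

If $|v|=N$, reading the first $v_\ell$ symbols on each channel $\ell$ is an injection, hence a bijection, from $\cC$ to the set of $N$-tuples of symbols. So for $|v|\le N$ the entrywise inequality $d(x,y)\ge v$ partitions $\cC$ into classes of size $q^{N-|v|}$. We call them the \emph{cells} of type $v$ and of \emph{dimension} $N-|v|$. Cells of dimension $1$ and $2$ are \emph{lines} and \emph{planes}, and cells of type $e_\ell$ are \emph{$\ell$-facets}. The following two facts are immediate and will be used throughout.
\begin{itemize}
\item A cell of type $v$ and dimension $k\ge1$ is an $(L,k,q)$-UDC: on channel $\ell$, use the $k$ symbols that follow the common prefix of length $v_\ell$. Its cells of type $w$ are the cells of $\cC$ of type $v+w$ that it contains.
\item If $v$ and $w$ have disjoint supports and $|v|+|w|\le N$, then any cell of type $v$ meets any cell of type $w$ in a cell of type $v+w$.
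\end{itemize}

Two UDCs are \emph{equivalent} if, after a permutation of the channels, some bijection of the messages preserves $d$. In terms of words, each symbol may be relabeled by a permutation of the alphabet that depends on the channel and on the preceding symbols of that channel. This is Owen's scrambling~\cite{Owen}.

A \emph{linear structure} on $\cC$ makes $\cC$ an affine space over $\F$, with space of translations $V$, in such a way that the cells of each type $v$ are the translates of a subspace $V_v\subseteq V$. It suffices to check this for the types $ne_\ell$. For a code given by UDMs, $V_{ne_\ell}$ is the common kernel of the first $n$ rows of the $\ell$-th matrix. Conversely, a code with a linear structure is equivalent to one given by UDMs.

\begin{Example}
\label{ex:pascal}
Let $q$ be a prime power and index the channels by $t\in\PL$. The \emph{Pascal code}~\cite{GV} is given by $\matr{P}_\infty\defeq\matr{J}_N$ and the upper triangular matrices with $[\matr{P}_t]_{n,k}\defeq\binom kn t^{k-n}$ for $0\le n\le k<N$. It is convenient to describe it homogeneously. Let $R_k$ be the space of binary forms of degree $k$, with $R_{-1}=0$. Let $z_t$ be a non-zero linear form vanishing at $t$, and let $z^v\defeq\prod_t z_t^{v_t}$. Then
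\[
 V=R_{N-1},\qquad V_v=z^vR_{N-1-|v|}.
\]
We say that a full code \emph{is Pascal} if it is equivalent to this one. Division by $z^v$ shows that all cells of positive dimension of a Pascal code are Pascal.
\end{Example}

\begin{Example}
\label{ex:twisted}
Let $q=2^h$ and $N=4$. Let $\sigma$ generate $\operatorname{Aut}(\F)$, so that $t^\sigma=t^{2^m}$ with $\gcd(m,h)=1$. The \emph{twisted code} $\cT_\sigma$ is given by
\[
 \matr{A}_\infty\defeq\matr{J}_4,\qquad
 \matr{A}_t\defeq\begin{pmatrix}
 1&t&t^\sigma&t\cdot t^\sigma\\ 0&1&0&t^\sigma\\ 0&0&1&t\\ 0&0&0&1
 \end{pmatrix}\quad(t\in\F).
\]
When $\sigma$ is squaring, this is the Pascal code. In general, regard a message as a polynomial $u_0+u_1\iX+u_2\iY+u_3\iX\iY$, that is, as an element of $\spn{1,\iX}\otimes\spn{1,\iY}=\F^2\otimes\F^2$. With $a_t\defeq\iX+t$, $b_t\defeq\iY+t^\sigma$, and $a_\infty=b_\infty\defeq1$, we have for all channels $i,j$
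\begin{equation}
\label{eq:tensor}
 V_{e_i}=a_i\otimes\F^2+\F^2\otimes b_i,\qquad
 V_{2e_j}=\F^2\otimes b_j,\qquad
 V_{e_i+2e_j}=\spn{a_i\otimes b_j}.
\end{equation}
Let us check that $|d(u,0)|\le3$ for $u\neq0$. A tensor $u$ of rank one is a multiple of some $a_i\otimes b_j$, and $d(u,0)=e_i+2e_j$. A tensor of rank two lies in no $V_{2e_t}$. It lies in $V_{e_t}$ exactly when $t$ is fixed by $t\mapsto\mu(t^\sigma)$, where $\mu\in\mathrm{PGL}_2(\F)$ depends on the tensor. If this map has three fixed points, we may conjugate it so that they are $0,1,\infty$. It then becomes $t\mapsto t^\sigma$, which fixes nothing else. So $\cT_\sigma$ is a full code.
\end{Example}

\begin{Lemma}
\label{lem:plane}
Let $\cC$ be a full code with $N\ge2$.
\begin{enumerate}
\item[(a)] Every plane of $\cC$, with the lines it contains, is an affine plane of order $q$. Two of these lines are parallel exactly when they have the same type.
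\item[(b)] No two messages satisfy $|d(x,y)|=N-2$.
\item[(c)] If $N\ge3$, two distinct messages lie on a line of type $(N-1)e_\ell$ if and only if they lie in a plane of type $(N-2)e_\ell$ and in no common $k$-facet with $k\ne\ell$. Hence the cells of types $ne_\ell$ with $n\le N-2$ determine all cells.
\end{enumerate}
\end{Lemma}

\begin{proof}
Within a plane, two lines of different types meet in one message. The $q+1$ lines through a message therefore cover $1+(q+1)(q-1)=q^2$ messages, which proves (a). If $|d(x,y)|=N-2$, then $x$ and $y$ lie in a plane but on none of its lines together. This gives (b), and (c) follows from (b).
\end{proof}

The next lemma is known in the language of Laguerre planes and optimal codes (cf.~\cite{Heise}). It is the counterpart of the nucleus of an oval in a plane of even order.

\begin{Lemma}
\label{lem:nucleus}
Let $\cC$ be a full code with $N=3$ and $q$ even. Let $T(x)$ be the union of the lines of types $2e_k$, $k\in[L]$, through $x$. The sets $T(x)$ partition $\cC$. Each is an affine plane of order $q$ whose $k$-th parallel class consists of lines of type $2e_k$.
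\end{Lemma}

\begin{proof}
We have $\#T(x)=q^2$. Fix $i\ne j$ and a line $\lambda$ of type $e_i+e_j$. We claim that $\lambda$ meets $T(x)$. If $\lambda$ lies in the $i$-facet of $x$, then the line of type $2e_i$ through $x$ meets the $j$-facet containing $\lambda$, and it does so in a message of $\lambda$. The same holds with $i$ and $j$ exchanged.

In the remaining case, for each $k\notin\{i,j\}$ let $y_k$ be the unique message of $\lambda$ in the $k$-facet of $x$. By Lemma~\ref{lem:plane}(b), $d(x,y_k)=e_k+e_{k'}$ for some $k'\notin\{i,j\}$. Then $y_{k'}=y_k$, so $k\mapsto k'$ is an involution of a set of odd size $q-1$. It has a fixed point $k$, and $y_k\in T(x)$. This proves the claim.

There are $q^2$ lines of type $e_i+e_j$, so $T(x)$ meets each exactly once. Thus $T(x)$, with the first symbols of the channels, has the property that any two channels identify the message. By the count in Lemma~\ref{lem:plane}(a), distinct $y,z\in T(x)$ share their first symbol on exactly one channel $k$. Lemma~\ref{lem:plane}(b) gives $d(y,z)=2e_k$. Hence $T(x)\subseteq T(y)$, equality holds, and the assertions follow.
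\end{proof}

In dimension four, these affine planes turn out to be subplanes of the net formed by the cells of types $2e_j$, and they cover it. Nets covered by subplanes were classified by De Clerck and Johnson~\cite{DJ,Johnson}, by an embedding method that goes back to Cofman's work on derivable planes~\cite{Cofman}. The proof below follows that method and gives all the details in the case that we need.

\begin{Theorem}
\label{th:existence}
Let $q$ be even and $N\ge4$. A $(q+1,N,q)$-UDC exists if and only if $q$ is a power of two. For $N=4$, every such code has a linear structure with $V=\F^2\otimes\F^2$ that satisfies~\eqref{eq:tensor}, where $i\mapsto\spn{a_i}$ and $j\mapsto\spn{b_j}$ are bijections from the channels to the one-dimensional subspaces of $\F^2$.
\end{Theorem}

\begin{proof}
Ex.~\ref{ex:pascal} gives sufficiency. For necessity we may pass to a cell of dimension $4$, so let $N=4$.

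\emph{Step 1: two families of affine planes.} Call a cell of type $2e_j$ an \emph{$A_j$-class}, and a cell of type $e_i+2e_j$ an \emph{$(i,j)$-line}; here $i=j$ is allowed. Lemma~\ref{lem:nucleus} partitions each $i$-facet into sets that we call \emph{$B_i$-classes}. An $A_j$-class is an affine plane made of $(i,j)$-lines, with parallel classes indexed by $i$. A $B_i$-class is an affine plane made of $(i,j)$-lines, with parallel classes indexed by $j$. Since $e_i+2e_j$ determines $(i,j)$, an $A_j$-class and a $B_i$-class are either disjoint or meet in one $(i,j)$-line. For $j\ne k$, an $A_j$-class and an $A_k$-class meet in one message.

\emph{Step 2.} We show that for distinct $A_j$-classes $\alpha,\alpha'$ there is exactly one $i$ such that some $B_i$-class meets both, and that for this $i$ every $B_i$-class that meets $\alpha$ also meets $\alpha'$.

Let $x\in\alpha$ and fix $k\ne j$. The $A_k$-class of $x$ meets $\alpha'$ in a message $y\ne x$, and $x,y$ lie on an $(i,k)$-line for a unique $i=i(x)$. So the $B_i$-class of $x$ meets $\alpha'$. Conversely, suppose that the $B_{i'}$-class $\beta$ of $x$ meets $\alpha'$. In the affine plane $\beta$, the $(i',k)$-line through $x$ meets the $(i',j)$-line $\beta\cap\alpha'$. The common message can only be $y$, so $i'=i(x)$. It follows that each set $\{x\in\alpha: i(x)=i\}$ is a union of $(i,j)$-lines. Non-parallel lines of $\alpha$ intersect, so only one of these disjoint sets is non-empty, as required.

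\emph{Step 3: a projective space.} Take as \emph{points} the $q^2(q+1)$ $A$-classes and $q+1$ new symbols $p_i$, $i\in[L]$. Take as \emph{blocks} the sets
\begin{align*}
 \Lambda_x&\defeq\{\text{$A$-classes containing }x\} &&(x\in\cC),\\
 \Lambda_{\beta,j}&\defeq\{p_i\}\cup\{\text{$A_j$-classes meeting }\beta\} &&(\beta\text{ a $B_i$-class},\ j\in[L]),\\
 \Lambda_\infty&\defeq\{p_i: i\in[L]\}.
\end{align*}
Every block has $q+1$ points. By Step~2, $\Lambda_{\beta,j}$ is determined by any two of its points. Together with Steps~1 and~2, this shows that any two points lie in exactly one block. Now consider
\[
 \Pi_\beta\defeq\{p_i\}\cup\{\text{$A$-classes meeting the $B_i$-class }\beta\},\qquad
 \Pi_j\defeq\Lambda_\infty\cup\{\text{$A_j$-classes}\}.
\]
Each of these sets has $q^2+q+1$ points and contains the block through any two of them. For $\Pi_\beta$ this uses the fact that an $A_j$-class and an $A_k$-class that both meet $\beta$, with $j\neq k$, intersect inside $\beta$. The same fact shows that $\beta=\{x:\Lambda_x\subseteq\Pi_\beta\}$. So the sets $\Pi_\beta$ and $\Pi_j$ are distinct projective planes of order $q$.

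Every block lies in $q+1$ of them. For $\Lambda_x$, take the $\Pi_\beta$ with $x\in\beta$. For $\Lambda_\infty$, take the $\Pi_j$. For the block through $p_i$ and an $A_j$-class $\alpha$, take $\Pi_j$ and the $\Pi_\beta$ for the $q$ $B_i$-classes $\beta$ that meet $\alpha$. A projective plane is generated by a block and a point off it, so two of these planes through a block have no further common point. The planes through a block therefore cover $(q+1)+(q+1)q^2$ points, which is all of them. Thus any three points lie in a projective plane that is closed under joining. By the Veblen--Young theorem (Sec.~\ref{app:geometry}), the points and blocks form $\mathrm{PG}(3,q)$. In particular the even number $q$ is a prime power.

\emph{Step 4: coordinates.} Write the underlying vector space as $\F^2\oplus\F^2$ with $\Lambda_\infty=0\oplus\F^2$. The blocks disjoint from $\Lambda_\infty$ are exactly the $\Lambda_x$. They are also exactly the graphs $\{(c,\matr{M}c):c\in\F^2\}$ of $2\times2$ matrices, so we obtain a bijection $x\mapsto\matr{M}_x$. Write $p_i=\spn{(0,a_i)}$ and $\Pi_j=\spn{c_j}\oplus\F^2$, and choose $b_j\ne0$ with $b_j^{\mathsf T}c_j=0$. Both $\spn{a_i}$ and $\spn{b_j}$ run through all one-dimensional subspaces.

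The $A_j$-class of $x$ is the point $\Lambda_x\cap\Pi_j=\spn{(c_j,\matr{M}_xc_j)}$. If $\beta$ is the $B_i$-class of $x$, then $\Pi_\beta$ is spanned by $\Lambda_x$ and $p_i$, so $y\in\beta$ exactly when the image of $\matr{M}_y-\matr{M}_x$ lies in $\spn{a_i}$. Identifying $a\otimes b$ with $ab^{\mathsf T}$, we see that the $A_j$-classes are the translates of $\F^2\otimes b_j$ and the $B_i$-classes are the translates of $a_i\otimes\F^2$. Their intersections give the $(i,j)$-lines, including those of type $3e_i$. Finally, an $i$-facet is both a union of $A_i$-classes and a union of $B_i$-classes. As it has $q^3$ elements, it is a translate of $a_i\otimes\F^2+\F^2\otimes b_i$.
\end{proof}

\section{A Classification of Full Codes}
\label{sec:class}

We now determine the codes themselves. The proof passes from cells of small dimension to the whole code, and for this we need a definition and two lemmas. To \emph{conjugate} a linear structure by $\tau\in\operatorname{Aut}(\F)$ means to let each scalar $c$ act as $c^\tau$ did before.

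\begin{Definition}
\label{def:labeling}
A \emph{labeling} is a bijection from the channels to the one-dimensional subspaces of a two-dimensional space over $\F$. We write $\phi\sim\phi'$ if two labelings differ by a linear isomorphism. Thus a labeling is represented by a bijection onto $\PL$, which is unique up to $\mathrm{PGL}_2(\F)$. In a full code with a linear structure, each type $w$ with $|w|=N-2$ has the labeling $\phi_w:\ell\mapsto V_{w+e_\ell}\subset V_w$.
\end{Definition}

\begin{Lemma}
\label{lem:linear}
Let $\cC$ be a full code.
\begin{enumerate}
\item[(a)] If $N\ge2$, any two linear structures on $\cC$ are conjugate.
\item[(b)] If $N\ge4$ and every facet has a linear structure, then so does $\cC$.
\end{enumerate}
\end{Lemma}

\begin{proof}
See Sec.~\ref{app:linear}.
\end{proof}

By (a), an equivalence between full codes with linear structures is semi-affine. Applying a field automorphism to the matrices of Ex.~\ref{ex:pascal} or Ex.~\ref{ex:twisted} only permutes them. So if a code with a linear structure is equivalent to one of those examples, the equivalence can be chosen to be affine.

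\begin{Lemma}
\label{lem:local}
A full code with $N\ge3$ is Pascal if all its three-dimensional cells are Pascal.
\end{Lemma}

\begin{proof}
See Sec.~\ref{app:local}.
\end{proof}

\begin{Theorem}
\label{th:class}
Let $\cC$ be a $(q+1,N,q)$-UDC over an arbitrary alphabet.
\begin{enumerate}
\item[(a)] If $q$ is even and $N=4$, then $q=2^h$ and $\cC$ is equivalent to $\cT_\sigma$ for exactly one generator $\sigma$ of $\operatorname{Aut}(\F)$. So there are $\varphi(h)$ equivalence classes, where $\varphi$ is Euler's function.
\item[(b)] If $q$ is even and $N\ge5$, then $q=2^h$ and $\cC$ is Pascal.
\item[(c)] If $q$ is odd, $N\ge3$, and at least one plane of $\cC$ is Desarguesian, then $\cC$ is Pascal.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Give $\cC$ the linear structure of Th.~\ref{th:existence}. If $q=2$, all labelings are related by $\sim$, so~\eqref{eq:tensor} describes a single code. Let $q\ge4$. Any four of the linear forms that define the hyperplanes $V_{e_\ell}$ are independent. By the Casse--Glynn theorem (Sec.~\ref{app:geometry}), we may therefore assume that $\cC$ and some $\cT_\sigma$ have the same space $V$ and the same hyperplanes $V_{e_\ell}$.

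Let $Z$ be the set of points of the projective space of $V$ that lie in exactly two of these hyperplanes. By Lemma~\ref{lem:plane}(b), in either code $Z=\{\spn{a_i\otimes b_j}:i\ne j\}$. So $Z$ lies on the hyperbolic quadric of rank-one tensors of either code, and each of the $2(q+1)$ lines of that quadric contains $q$ points of $Z$. Every other projective line contains at most two. Thus $Z$ determines the two rulings $\{\F^2\otimes b_j\}$ and $\{a_i\otimes\F^2\}$ as an unordered pair. Each $V_{e_\ell}$ contains exactly one member of each ruling. If the subspaces $V_{2e_\ell}$ of the two codes form the same ruling, then the codes have the same cells, by Lemma~\ref{lem:plane}(c). Otherwise, exchanging $\iX$ with $\iY$ and renaming channel $t$ as $t^\sigma$ identifies $\cC$ with $\cT_{\sigma^{-1}}$.

Now suppose that $\cT_\sigma$ and $\cT_{\sigma'}$ are equivalent, with channel permutation $g:\PL\to\PL$. By Lemma~\ref{lem:linear}(a), there is a semilinear bijection, with field automorphism $\tau$ say, that takes each $V_{e_i+2e_j}$ to $V'_{e_{g(i)}+2e_{g(j)}}$. Fixing $j$ and varying $i$ shows that $g\in\mathrm{P\Gamma L}_2(\F)$, with automorphism $\tau$. Fixing $i$ and varying $j$ shows that $\sigma'g\sigma^{-1}$ also has automorphism $\tau$. Since $\operatorname{Aut}(\F)$ is abelian, $\sigma'=\sigma$.

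(b) By Th.~\ref{th:existence}, $q=2^h$. Every three-dimensional cell lies in a facet of a five-dimensional cell. By Lemma~\ref{lem:local}, it is thus enough to show that, when $N=5$, all facets are Pascal. For $q=2$ this follows from (a), so let $h\ge2$.

We first record some labelings of $\cT_\sigma$. Put $a:\ell\mapsto\spn{a_\ell}$ and $b:\ell\mapsto\spn{b_\ell}$. By~\eqref{eq:tensor}, for every $j$,
\begin{equation}
\label{eq:ab}
 \phi_{2e_j}\sim a,\qquad (\ell\mapsto V_{e_j+2e_\ell})\sim b,\qquad b\sim a^\sigma .
\end{equation}
For $i\ne j$, represent $a$ and $b$ by any maps to $\PL$ with $a(i)=b(i)=0$ and $a(j)=b(j)=\infty$. After a change of basis in the two tensor factors and a rescaling, $a_j=b_j=1$, while $a_\ell=\iX+a(\ell)$ and $b_\ell=\iY+b(\ell)$ for $\ell\ne j$. Then $V_{2e_i+e_j}=\spn{\iY}$ and $V_{e_i+2e_j}=\spn{\iX}$. For $\ell\ne i,j$, the polynomials in $V_{e_i+e_j}=\spn{\iX,\iY}$ that vanish at $(a(\ell),b(\ell))$ are the multiples of $\iY+(b(\ell)/a(\ell))\iX$. So $\phi_{e_i+e_j}$ is represented by
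\begin{equation}
\label{eq:quotient}
 i\mapsto0,\qquad j\mapsto\infty,\qquad \ell\mapsto b(\ell)/a(\ell)\quad(\ell\ne i,j).
\end{equation}

Let $N=5$. By Th.~\ref{th:existence} and Lemma~\ref{lem:linear}(b), $\cC$ has a linear structure. By (a), each $V_{e_i}$ is linearly equivalent to some $\cT_{\sigma_i}$; let $a^{(i)}$ and $b^{(i)}$ be its two labelings. The labeling $\ell\mapsto V_{e_i+e_j+2e_\ell}$ can be read in $V_{e_i}$ or in $V_{e_j}$, so~\eqref{eq:ab} gives $b^{(i)}\sim b^{(j)}$. Fix $i\ne j$ and a common representative $b$ with $b(i)=0$ and $b(j)=\infty$. Write $\sigma_k^{-1}$ as $t\mapsto t^{\rho_k}$, with $\rho_k\in\{1,2,4,\ldots,q/2\}$. Then $b^{\rho_k}$ represents $a^{(k)}$.

We compute $\phi_{2e_i+e_j}$ in two ways. Inside $V_{e_j}$ it has relative type $2e_i$, and by~\eqref{eq:ab} it is represented by $b^{\rho_j}$. Inside $V_{e_i}$ it has relative type $e_i+e_j$, and it is represented by~\eqref{eq:quotient} with $a=b^{\rho_i}$. Both representatives send $i$ to $0$ and $j$ to $\infty$, so they differ by a constant factor $c$. Hence $t^{1-\rho_i}=c\,t^{\rho_j}$ for all $t\in\F\setminus\{0\}$. Taking $t=1$ gives $c=1$, and therefore
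\[
 \rho_i+\rho_j\equiv1\pmod{q-1}.
\]
As $2\le\rho_i+\rho_j\le q$, we must have $\rho_i=\rho_j=q/2$. So every $\sigma_i$ is squaring, and every facet is Pascal.

(c) We use induction on $N$. For $N=3$, the first symbols of the channels form an orthogonal array of strength $3$ and index $1$, that is, a Laguerre plane of order $q$. The planes of $\cC$ are its facets. The projective completion of a facet is dual to that of the corresponding derived plane: the messages of the facet are the circles through the chosen point, and its lines are the points of the derived plane together with the pencils of mutually tangent circles. By the Chen--Kaerlein theorem (Sec.~\ref{app:geometry}), the facets of $\cC$ are, after relabeling, those of the Pascal code. By Lemma~\ref{lem:plane}(c), $\cC$ is Pascal.

For $N\ge4$, the given plane lies in a facet $H$, which is Pascal by induction. A facet of another channel meets $H$ in a cell of dimension at least $2$. It therefore contains a Desarguesian plane and is Pascal too. Repeating the argument once more covers the facets of the channel of $H$. Lemma~\ref{lem:local} now applies.
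\end{proof}

For matrices, the theorem takes the following form. The case $q=2$ is due to Hofer and Suzuki~\cite{HS}.

\begin{Corollary}
\label{cor:udm}
Let $q$ be a prime power, with $N\ge3$ if $q$ is odd and $N\ge5$ if $q$ is even. The matrices $\matr{A}_0,\ldots,\matr{A}_q$ are $(q+1,N,q)$-UDMs if and only if
\[
 \matr{A}_\ell=\matr{T}_\ell\,\matr{P}_{t_\ell}\,\matr{G}\qquad(\ell\in[q+1])
\]
for an enumeration $t_0,\ldots,t_q$ of $\PL$, invertible lower triangular matrices $\matr{T}_\ell$, and an invertible matrix $\matr{G}$. For even $q$ and $N=4$ the same holds with the matrices of some $\cT_\sigma$ in place of the $\matr{P}_t$.
\end{Corollary}

\begin{proof}
The planes of a linear code are Desarguesian, so Th.~\ref{th:class} applies. We may take the equivalence to be affine; let $\matr{G}$ be its linear part. It remains to note that two invertible matrices have the same common kernel of their first $n$ rows, for all $n$, exactly when they differ by an invertible lower triangular factor on the left. This also gives the converse.
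\end{proof}

\begin{Corollary}
\label{cor:nets}
Let $q$ be even and $m\ge4$. The following are equivalent: (i) there is a $(0,m,q+1)$-net in base $q$; (ii) there is a $(0,q)$-sequence in base $q$; (iii) $q$ is a power of two. For $m\ge5$, every net as in (i) agrees in its first $m$ digits, up to the order of the coordinates, with an Owen scrambling of the digital net generated by the matrices $\matr{P}_t$.
\end{Corollary}

\begin{proof}
The first $m$ digits of the coordinates of a $(0,m,q+1)$-net form a $(q+1,m,q)$-UDC, whose cells correspond to the elementary intervals. So Th.~\ref{th:existence} gives (i)$\Rightarrow$(iii), and Th.~\ref{th:class}(b) gives the last assertion. The implication (iii)$\Rightarrow$(ii) is Niederreiter's construction~\cite{N87}. Finally, a $(0,s)$-sequence yields a $(0,m,s+1)$-net in the same base for every $m$~\cite[Lemma~4.22]{N92}.
\end{proof}

\section{Concluding Remarks}
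\label{sec:concl}

For even alphabets and $N\ge4$, meeting the bound $L\le q+1$ forces both the field and the linearity of the code. For example, there is no $(13,4,12)$-UDC and no $(0,12)$-sequence in base $12$, whether or not a projective plane of order $12$ exists. The threshold $N\ge5$ for uniqueness is best possible for every $q=2^h\ge8$, since $\varphi(h)\ge2$ in that case.

We have not settled the existence question for odd $q$, where the parity argument of Lemma~\ref{lem:nucleus} is not available. Th.~\ref{th:class}(c) shows only that in any further full code with odd $q$ and $N\ge3$, every plane would be non-Desarguesian. This does complete the classification for $q=3,5,7$, where no such planes exist. It would also be interesting to know how far below $q+1$ the number of channels must drop when $q$ is not a prime power.

\appendix

\section{Proof of Lemma~\ref{lem:linear}}
\label{app:linear}

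We begin with an observation about maps between affine spaces over $\F$.
\begin{quote}
$(*)$ Let $t_0,t_1,t_2$ be three of the coordinates of an affine space. A map that is affine on every hyperplane $t_r=c$, for $r\in[3]$ and $c\in\F$, is affine.
\end{quote}
Indeed, write a component of the map as a polynomial of degree less than $q$ in each variable. For each $r\in[3]$, the hypothesis says that every monomial that occurs has degree at most $1$ in the variables other than $t_r$. A monomial of degree at least $2$ would then have to contain all of $t_0,t_1,t_2$, which violates the condition for $r=0$.

\medskip\noindent\emph{Part (a).} We show by induction that the identity map between the two structures is semi-affine. For $N=2$ both structures have the same affine lines, and the fundamental theorem of affine geometry applies. For $N\ge3$ the map is semi-affine on each facet. Facets of different channels share a cell of positive dimension, so the field automorphism is the same on all facets. After conjugating one structure, the map is affine on every facet, and $(*)$ applies to the facets of three channels.

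\medskip\noindent\emph{Part (b).} Choose a linear structure on every facet. Two facets of different channels meet in a cell of dimension $N-2\ge2$, on which they induce conjugate structures by (a). Call them \emph{compatible} if these structures coincide. Three facets of three different channels share a cell of dimension $N-3\ge1$, on which the conjugating automorphisms can be read off. So if two of the three pairs are compatible, the third is as well.

Fix a $0$-facet $H_0$ and a $1$-facet $H_1$. Conjugate the structure of each facet of a non-zero channel to make it compatible with $H_0$. Any two such facets of different channels are then compatible. Next make each remaining $0$-facet compatible with $H_1$. It is then compatible with all facets of the channels $\ell\ge2$, and through these with all $1$-facets. Now every two facets of different channels are compatible.

For $1\le n\le N-2$, let $Q_{n,\ell}$ be the set of cells of type $ne_\ell$, and let $\pi_{n,\ell}:\cC\to Q_{n,\ell}$ be the natural map. A facet $H$ of a channel other than $\ell$ maps onto $Q_{n,\ell}$, and the fibers are the translates of a subspace. So $H$ induces an affine structure on $Q_{n,\ell}$. If $H'$ is a facet of a third channel, then $H\cap H'$ still maps onto $Q_{n,\ell}$, because $n+2\le N$. Hence $H$ and $H'$ induce the same structure. As $L\ge3$, this structure does not depend on $H$.

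The map $\pi_{n,\ell}$ is also affine on every $\ell$-facet $K$. To see this, let $\bar K$ be the affine quotient of $K$ by its cells of type $ne_\ell$, and let $H$ be a facet of another channel. The restriction of $\pi_{n,\ell}$ to $K$ factors through $\bar K$. The map $K\cap H\to\bar K$ is affine and onto, and $\pi_{n,\ell}$ is affine on $K\cap H$. So $\bar K\to Q_{n,\ell}$ is affine.

Since $N\ge4$, we can make $\cC$ an affine space by means of the bijection
\[
 (\pi_{2,0},\,\pi_{N-2,1}):\ \cC\longrightarrow Q_{2,0}\times Q_{N-2,1}.
\]
Both components are affine on every facet, so each facet is embedded affinely as a hyperplane. The facets of one channel are disjoint, hence parallel. Any three facets of the channels $0,1,2$ intersect, so these three parallel classes are given by independent coordinates. By $(*)$, every $\pi_{n,\ell}$ is affine on $\cC$. The cells of type $ne_\ell$ with $n\le N-2$ are therefore the translates of a subspace $V_{ne_\ell}$.

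Finally, the hyperplanes $V_{e_k}$ with $k\ne\ell$ cut out $q$ distinct one-dimensional subspaces of the two-dimensional space $V_{(N-2)e_\ell}$. By Lemma~\ref{lem:plane}(c), the lines of type $(N-1)e_\ell$ are the translates of the remaining one. \qed

\section{Proof of Lemma~\ref{lem:local}}
\label{app:local}

By Lemma~\ref{lem:linear}(b) and induction on the dimension of a cell, the code has a linear structure. In a Pascal code $\phi_w(\ell)=\spn{z^wz_\ell}$, so all labelings $\phi_w$ are related by $\sim$. Each three-dimensional cell of our code is affinely equivalent to a Pascal code, so $\phi_{v+e_i}\sim\phi_{v+e_j}$ whenever $|v|=N-3$. Any two types $w,w'$ with $|w|=|w'|$ are connected by steps of the form $v+e_i\to v+e_j$. Hence there are linear forms $z_\ell\in R_1$ such that
\begin{equation}
\label{eq:const}
 \phi_w\sim(\ell\mapsto\spn{z_\ell})\qquad\text{whenever }|w|=N-2.
\end{equation}

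We show by induction on $N\ge2$ that~\eqref{eq:const} yields a linear isomorphism $\psi:R_{N-1}\to V$ with $\psi(z^vR_{N-1-|v|})=V_v$ for all $v$. For $N=2$ this is~\eqref{eq:const} itself. For $N\ge3$, the induction hypothesis gives isomorphisms $\psi_i:z_iR_{N-2}\to V_{e_i}$, $i\in\{0,1\}$, that have the required property for all $v\ge e_i$.

Both of them map $z_0z_1R_{N-3}$ onto $V_{e_0+e_1}$. We claim that $\psi_1^{-1}\psi_0$ is a scalar on this space. This is clear for $N=3$. In general the space is spanned by the forms $z^u$ with $|u|=N-1$ and $u\ge e_0+e_1$, and each of them is an eigenvector. For fixed $w\ge e_0+e_1$ with $|w|=N-2$, the forms $z^{w+e_\ell}$ are at least three pairwise independent vectors in a two-dimensional space, so they have the same eigenvalue. Connecting types as above proves the claim.

After rescaling $\psi_1$, the two maps agree on the intersection of their domains. Since $R_{N-1}=z_0R_{N-2}+z_1R_{N-2}$ and $V=V_{e_0}+V_{e_1}$, they extend to an isomorphism $\psi$. For $|v|\le N-2$ we have $V_v=V_{v+e_0}+V_{v+e_1}$, and likewise in the Pascal code, so $\psi$ has the required property for these $v$. Lemma~\ref{lem:plane}(c) gives it for all $v$. \qed

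\section{Results from Finite Geometry}
\label{app:geometry}

\emph{Veblen--Young theorem} (see~\cite{Dembowski}). Suppose that in a finite system of points and blocks every block has $q+1\ge3$ points, any two points lie in exactly one block, and any three points lie in a projective plane that is closed under joining. If there are $q^3+q^2+q+1$ points, then $q$ is a prime power and the system consists of the points and lines of $\mathrm{PG}(3,q)$.

\medskip\noindent\emph{Fundamental theorem of affine geometry.} A bijection of $\F^2$ that maps lines to lines is semi-affine. (For $q=2$, every permutation of $\F^2$ is affine.)

\medskip\noindent\emph{Casse--Glynn theorem}~\cite{CG}. Let $q=2^h\ge8$. Every set of $q+1$ points of $\mathrm{PG}(3,q)$ with no four coplanar is projectively equivalent to
\[
 \{(1,t,t^{2^m},t^{2^m+1}):t\in\F\}\cup\{(0,0,0,1)\}
\]
for some $m$ with $\gcd(m,h)=1$. The statement also holds for $q=4$, because any two projective frames are equivalent. The tangent lines of such an arc are classically known to be the lines of a hyperbolic quadric, and~\eqref{eq:tensor} reflects this fact.

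\medskip\noindent\emph{Chen--Kaerlein theorem} (\cite{CK}, see also~\cite{PT}). A Laguerre plane of order $q\geq3$ is an orthogonal array of strength $3$ and index $1$ with $q+1$ columns and $q$ symbols. Its points are the pairs (column, symbol) and its circles are the rows. The derived affine plane at a point consists of the points in the other columns; its lines are those columns and the circles through the given point. If $q$ is odd and one derived plane is Desarguesian, then the Laguerre plane is Miquelian. That is, up to permutations of the columns and of the symbols in each column, the array is the doubly-extended Reed--Solomon code of dimension $3$ over $\F$.

\end{document}
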